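\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\def\R{\mathbb R}
\def\SS{\mathbb S}
\def\pt{\partial}

\begin{document}
\title[A weighted Minkowski inequality in the sphere]{On a weighted Minkowski inequality for convex hypersurfaces in the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C42, 52A55, 53C24}
\keywords{Minkowski inequality; Convex hypersurface; Spherical harmonics; Gibbons--Penrose inequality}

\begin{abstract}
Let $\Sigma$ be a closed strictly convex hypersurface in the unit sphere $\mathbb{S}^n$ ($n\geq 3$). Gir\~ao and Pinheiro conjectured that, for a suitable choice of the origin, its total mean curvature with weight $\cos r$ is at least that of the centred geodesic sphere of the same area. First, we disprove this conjecture in every dimension and for every area between one half of the area of the equator and the area of the equator. Our examples also show that no constant factor larger than $\pi/4$ can restore the inequality. Second, we solve the local problem completely: the inequality holds in a $C^2$ neighbourhood of a geodesic sphere of radius $R<\pi/2$ if and only if $\cos^2R>2/(n(n-1))$. As a consequence, the direct analogue of the Gibbons--Penrose inequality fails in de Sitter spacetime.
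\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Minkowski's inequality bounds the total mean curvature of a closed convex hypersurface in $\R^n$ from below in terms of its area, with equality for round spheres. Its extensions to the other space forms have been studied intensively, partly because of their role in general relativity. Indeed, Minkowski's inequality is the time-symmetric case of the inequality proposed by Penrose \cite{Pen73} and Gibbons \cite{Gib97} for collapsing null shells; see also \cite{BW14}. When the background spacetime is curved, the mean curvature has to be weighted by the static potential. This paper deals with the resulting weighted inequality in the sphere.

Let us first recall the hyperbolic case. Let $\Sigma$ be a closed hypersurface in $\mathbb{H}^n$ ($n\geq 3$) which is star-shaped and strictly mean convex. Denote by $r$ the distance to the origin, by $H$ the sum of the principal curvatures, and by $\omega$ the area of $\SS^{n-1}$. Building on the work of Brendle, Hung and Wang \cite{BHW16}, de Lima and Gir\~ao \cite{dLG16} proved that
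\begin{equation}\label{hyp}
\int_\Sigma H\cosh r\,da\geq (n-1)\omega\left[\Big(\frac{|\Sigma|}{\omega}\Big)^{\frac{n-2}{n-1}}+\Big(\frac{|\Sigma|}{\omega}\Big)^{\frac{n}{n-1}}\right].
\end{equation}
They deduced from it the Penrose inequality for a class of asymptotically hyperbolic graphs.

Now let $\Sigma$ be a closed strictly convex hypersurface in $\SS^n\subset\R^{n+1}$. For $p\in\SS^n$ we write $r_p$ for the distance to $p$, so that $\cos r_p(x)=\langle p,x\rangle$, and we set
\begin{equation*}
I_p(\Sigma)=\int_\Sigma H\cos r_p\,da,\qquad
F(A)=(n-1)\omega\left[\Big(\frac{A}{\omega}\Big)^{\frac{n-2}{n-1}}-\Big(\frac{A}{\omega}\Big)^{\frac{n}{n-1}}\right].
\end{equation*}
A geodesic sphere centred at $p$ satisfies $I_p(\Sigma)=F(|\Sigma|)$. So the spherical counterpart of \eqref{hyp} is $I_p(\Sigma)\geq F(|\Sigma|)$. Here the origin cannot be arbitrary, since moving it away from the centre of a geodesic sphere decreases $I_p$. The most favourable origin gives the quantity
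\begin{equation}\label{defI}
I(\Sigma):=\max_{p\in\SS^n}I_p(\Sigma)=\left|\int_\Sigma Hx\,da\right|.
\end{equation}

Gir\~ao and Pinheiro \cite{GP17} studied this inequality by the inverse mean curvature flow, which carries $\Sigma$ to an equator \cite{Ger15,MS16} and thereby singles out an origin. They proved it with an additional factor, depending on $\Sigma$, on the right-hand side, and they proposed the sharp version. We state the latter in its weakest form, in which the origin may be chosen freely.

\begin{conj}[F.~Gir\~ao and N.~M.~Pinheiro \cite{GP17}]\label{conj1}
Every closed strictly convex hypersurface $\Sigma\subset\SS^n$ $(n\geq 3)$ satisfies
\begin{equation}\label{main}
I(\Sigma)\geq F(|\Sigma|).
\end{equation}
\end{conj}

Sharp unweighted inequalities for convex hypersurfaces in the sphere can be found in \cite{MS16,WX15,LWZ26}, and sharp inequalities with other weights in \cite{KW23}. To our knowledge, Conjecture~\ref{conj1} has remained open in all dimensions. Our first result shows that it is false.

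\begin{thm}\label{thm1}
Let $n\geq 3$. For every $A\in[\omega/2,\omega)$ there is a closed strictly convex real analytic hypersurface of revolution $\Sigma\subset\SS^n$ with
\begin{equation*}
|\Sigma|=A,\qquad I(\Sigma)<F(A).
\end{equation*}
Moreover, there is a sequence $\Sigma_j$ of such hypersurfaces with
\begin{equation*}
\lim_{j\to\infty}\frac{I(\Sigma_j)}{F(|\Sigma_j|)}=\frac{\pi}{4}.
\end{equation*}
\end{thm}

Note that a strictly convex hypersurface always has area less than $\omega$. In view of \eqref{defI}, Theorem~\ref{thm1} rules out every possible normalization of the origin. It also shows that $I(\Sigma)\geq cF(|\Sigma|)$ fails in each dimension whenever $c>\pi/4$.

The hypersurfaces in Theorem~\ref{thm1} are very flat, and one may hope that \eqref{main} survives near geodesic spheres. Our second result determines exactly when this happens. Fix $o\in\SS^n$ and polar coordinates $(r,\theta)$ about $o$. For $R\in(0,\pi/2)$ and a function $u$ on $\SS^{n-1}$, we denote by $\Sigma_{R,u}$ the radial graph $\{r=R+u(\theta)\}$. It is strictly convex if $\|u\|_{C^2}$ is small.

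\begin{thm}\label{thm2}
Let $n\geq 3$ and $R\in(0,\pi/2)$.
\begin{itemize}
\item[(i)] If $\cos^2R>\frac{2}{n(n-1)}$, then there is $\delta>0$ such that \eqref{main} holds for every $\Sigma_{R,u}$ with $\|u\|_{C^2}<\delta$. Equality holds if and only if $\Sigma_{R,u}$ is a geodesic sphere.
\item[(ii)] If $\cos^2R\leq\frac{2}{n(n-1)}$, then there are functions $u$, arbitrarily small in $C^\infty$, such that $\Sigma_{R,u}$ has the area of the geodesic sphere of radius $R$ and violates \eqref{main}.
\end{itemize}
\end{thm}

The geodesic sphere of the critical radius has area $\big(1-\frac{2}{n(n-1)}\big)^{(n-1)/2}\omega$, which is at least $2\omega/3$ by Bernoulli's inequality. So in every dimension there is a range of areas for which geodesic spheres minimize $I$ locally but not globally. We do not decide whether \eqref{main} holds for all convex hypersurfaces of sufficiently small area, nor whether it holds in general after inserting the factor $\pi/4$.

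The proof of Theorem~\ref{thm1} has two steps. In Step~1 we evaluate the area and $I$ on ellipsoids of revolution in the gnomonic chart, and let these ellipsoids collapse to a doubly covered totally geodesic disc. In Step~2 we compare the limit with $F$, uniformly in the dimension. Doubly covered discs are known test cases for the unweighted Minkowski problem in $\mathbb{H}^3$; see the discussion in \cite{GS23} of an example due to Naveira and Solanes. For a counterexample to a different weighted inequality in $\mathbb{H}^3$, see \cite{GPPR21}.

For Theorem~\ref{thm2} we expand the deficit over radial graphs and separate variables, following the method of Fuglede \cite{Fug89}, which was applied to the Euclidean Minkowski inequality by Glaudo \cite{Gla22}. The critical radius comes from the spherical harmonics of degree two. At this radius the quadratic term degenerates, and the cubic term decides the sign.

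The paper is organized as follows. Section~\ref{sec2} contains some facts on the functionals, on radial graphs and on spherical harmonics. Theorems~\ref{thm1} and \ref{thm2} are proved in Sections~\ref{sec3} and \ref{sec4}, respectively. We close Section~\ref{sec3} with comments on the three-dimensional case and on de Sitter spacetime. The computations in the gnomonic chart are collected in the Appendix. From now on we write $m=n-1\geq 2$ for the dimension of $\Sigma$, and $\omega'=|\SS^{m-1}|$.

\section{Preliminaries}\label{sec2}

\subsection{The functionals $I$ and $F$}

We take $o=(1,0)\in\R\times\R^n$. Call $\Sigma$ \emph{symmetric} if it is invariant under the isometry $(x_0,x')\mapsto(x_0,-x')$. For such a hypersurface the vector $\int_\Sigma Hx\,da$ is a multiple of $o$. Hence
\begin{equation}\label{sym}
I(\Sigma)=I_o(\Sigma)
\end{equation}
for every symmetric strictly convex $\Sigma$ in the open hemisphere centred at $o$.

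Writing $A=\omega\rho^m$ with $\rho>0$, we have
\begin{equation}\label{Fprime}
F(A)=m\omega(\rho^{m-1}-\rho^{m+1}),\qquad F'(A)=\frac{m-1}{\rho}-(m+1)\rho.
\end{equation}
In particular, $F$ is concave.

\subsection{Radial graphs}

The metric of $\SS^n$ is the warped product $dr^2+\sin^2r\,g_{\SS^m}$. For the graph $r=R+u(\theta)$ put
\begin{equation*}
S=\sin(R+u),\qquad C=\cos(R+u),\qquad W=\sqrt{S^2+|\nabla u|^2},
\end{equation*}
where derivatives are taken on $\SS^m$. The area element is $S^{m-1}W\,d\theta$. The Euler--Lagrange expression of the area equals $S^mH$, which gives
\begin{equation*}
H=\frac1W\left(mC-\frac{\Delta u}{S}+\frac{SC|\nabla u|^2+\nabla^2u(\nabla u,\nabla u)}{SW^2}\right).
\end{equation*}
Multiplying by $CS^{m-1}W$ and integrating the term with $\Delta u$ by parts, we get
\begin{align}
I_o(\Sigma_{R,u})=\int_{\SS^m}\bigg(&mC^2S^{m-1}+\big((m-2)C^2S^{m-3}-S^{m-1}\big)|\nabla u|^2\nonumber\\
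&+CS^{m-2}\,\frac{SC|\nabla u|^2+\nabla^2u(\nabla u,\nabla u)}{W^2}\bigg)d\theta.\label{Igraph}
\end{align}

\subsection{Spherical harmonics}

The eigenvalues of $-\Delta$ on $\SS^m$ are $k(k+m-1)$, $k\geq 0$. Those of degrees $0$ and $1$ belong to the constants and to the coordinate functions $\theta_i$. The next one is $2n$, so that
\begin{equation}\label{poincare}
\int_{\SS^m}|\nabla u|^2\geq 2n\int_{\SS^m}u^2\qquad\text{if }\ \int_{\SS^m}u=0\ \text{ and }\ \int_{\SS^m}u\,\theta=0.
\end{equation}
We shall use the following identities for a particular harmonic of degree two.

\begin{lem}\label{lemY}
The function $Y=\theta_1^2-1/n$ satisfies $\Delta Y=-2nY$, $\int_{\SS^m}Y^3>0$, and
\begin{equation*}
\int_{\SS^m}Y|\nabla Y|^2=n\int_{\SS^m}Y^3,\qquad
\int_{\SS^m}\nabla^2Y(\nabla Y,\nabla Y)=n^2\int_{\SS^m}Y^3.
\end{equation*}
\end{lem}
\begin{proof}
$Y$ is the restriction of a harmonic quadratic form. Integration by parts gives
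\begin{equation*}
\int Y|\nabla Y|^2=-\frac12\int Y^2\Delta Y,\qquad
\int\nabla^2Y(\nabla Y,\nabla Y)=-\frac12\int|\nabla Y|^2\Delta Y,
\end{equation*}
and the two identities follow. The averages of $\theta_1^2$, $\theta_1^4$ and $\theta_1^6$ are $\frac1n$, $\frac{3}{n(n+2)}$ and $\frac{15}{n(n+2)(n+4)}$. Hence the average of $Y^3$ is
\begin{equation*}
\frac{8(n-1)(n-2)}{n^3(n+2)(n+4)}>0.\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec3}

\subsection{Collapsing ellipsoids}

For $a,b>0$ let $E_{a,b}\subset\SS^n$ be the image of the ellipsoid
\begin{equation*}
y=(a\sin t\;\xi,\ b\cos t)\in\R^m\times\R,\qquad t\in[0,\pi],\quad \xi\in\SS^{m-1},
\end{equation*}
under the map $y\mapsto(1,y)/\sqrt{1+|y|^2}$. It is a symmetric real analytic hypersurface of revolution. By Proposition~\ref{propA} in the Appendix it is strictly convex.

\begin{prop}\label{prop1}
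Let $a=\tan R$ with $R\in(0,\pi/2)$. As $b\to0$, we have
\begin{align*}
|E_{a,b}|&\longrightarrow A_0(R):=2\omega'\int_0^R\sin^{m-1}r\,dr,\\
I(E_{a,b})&\longrightarrow I_0(R):=\pi\omega'\sin^{m-1}R\,\cos R,
\end{align*}
locally uniformly in $R$.
\end{prop}
\begin{proof}
Set
\begin{equation*}
\ell=\sqrt{a^2\cos^2t+b^2\sin^2t},\qquad \Lambda=\sqrt{1+a^2\sin^2t+b^2\cos^2t}.
\end{equation*}
The Euclidean ellipsoid has area element $(a\sin t)^{m-1}\ell\,dt\,d\xi$ and support function $h=ab/\ell$. Its principal curvatures are $ab/\ell^3$ along the meridians and $b/(a\ell)$ with multiplicity $m-1$. The tangential part $y^\top$ of $y$ is tangent to the meridians, and $1+h^2+|y^\top|^2=\Lambda^2$. So Proposition~\ref{propA} and \eqref{sym} yield
\begin{align}
|E_{a,b}|&=\omega'\int_0^\pi(a\sin t)^{m-1}\Lambda^{-n}\sqrt{\ell^2+a^2b^2}\,dt,\label{Aell}\\
I(E_{a,b})&=\omega'\int_0^\pi\Big(\frac{a\sin t}{\Lambda}\Big)^{m-1}\left(\frac{ab}{\ell^2+a^2b^2}+\frac{(m-1)b}{a\Lambda^2}\right)dt.\label{Iell}
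\end{align}

The integrand in \eqref{Aell} is continuous up to $b=0$. For $b=0$ the substitution $a\sin t=\tan r$ on each half of $[0,\pi]$ gives $A_0(R)$.

In \eqref{Iell} the second summand tends to zero uniformly. For the first one, note that
\begin{equation*}
\ell^2+a^2b^2=a^2(1+b^2)\cos^2t+b^2(1+a^2)\sin^2t,
\end{equation*}
and therefore
\begin{equation*}
\int_0^\pi\frac{ab\,dt}{\ell^2+a^2b^2}=\frac{\pi}{\sqrt{(1+a^2)(1+b^2)}}\longrightarrow\pi\cos R.
\end{equation*}
This positive kernel tends to zero uniformly outside every neighbourhood of $t=\pi/2$. At $t=\pi/2$ the remaining factor equals $\sin^{m-1}R$. This gives the limit $I_0(R)$. All the convergences above are locally uniform in $a$.
\end{proof}

\subsection{Comparison in the limit}

The function $A_0$ increases strictly from $0$ to $\omega$ on $(0,\pi/2)$.

\begin{prop}\label{prop2}
If $A_0(R)\geq\omega/2$, then $I_0(R)<F(A_0(R))$. Moreover,
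\begin{equation*}
\lim_{R\to\pi/2}\frac{I_0(R)}{F(A_0(R))}=\frac\pi4.
\end{equation*}
\end{prop}
\begin{proof}
Put $x=\pi/2-R$ and
\begin{equation*}
J(x)=\int_0^x\cos^{m-1}t\,dt,\qquad G(x)=\cos^{m-1}x\,\sin x,\qquad \kappa=\frac{2\omega'}{\omega}.
\end{equation*}
Then, with $w=\kappa J(x)$,
\begin{equation}\label{wdef}
A_0=\omega(1-w),\qquad I_0=\frac\pi2\,\omega\kappa\,G(x).
\end{equation}
As $x\to0$ we have $G/J\to1$ and $F(A_0)=2\omega w+O(w^2)$ by \eqref{Fprime}. This proves the second assertion.

For the first assertion let $0<w\leq1/2$. Using $\cos x\leq1-\frac12\sin^2x$ and $J(x)\leq\sin x$, we find
\begin{equation*}
G'=J'\left(\cos x-(m-1)\frac{\sin^2x}{\cos x}\right)\leq J'\left(1-\frac{2m-1}{2}J^2\right).
\end{equation*}
Hence $G\leq J-\frac{2m-1}{6}J^3$. Next recall the inequality $\Gamma(z+1)>\sqrt{z+1/4}\;\Gamma(z+1/2)$ for $z>0$ (see \cite{Wat59}). With $z=m/2$ it gives
\begin{equation*}
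\kappa^2=\frac4\pi\,\frac{\Gamma(\frac{m+1}{2})^2}{\Gamma(\frac m2)^2}<\frac4\pi\,\frac{m^2}{2m+1},
\qquad\text{so}\qquad
\frac{2m-1}{6\kappa^2}>\frac{\pi(4m^2-1)}{24m^2}\geq\frac{5\pi}{32}.
\end{equation*}
Inserting this into \eqref{wdef}, we obtain
\begin{equation}\label{upper}
I_0\leq2\omega w\cdot\frac\pi4\left(1-\frac{5\pi}{32}w^2\right).
\end{equation}

On the other hand,
\begin{equation}\label{lower}
F(A_0)=2m\omega(1-w)\sinh\left(\frac1m\log\frac1{1-w}\right)\geq2\omega w\,\psi(w),
\end{equation}
where
\begin{equation*}
\psi(w):=\frac{1-w}{w}\log\frac1{1-w}=1-\sum_{j\geq1}\frac{w^j}{j(j+1)}.
\end{equation*}
Let $D(w)=\psi(w)-\frac\pi4\big(1-\frac{5\pi}{32}w^2\big)$. Since $\psi'\leq-1/2$, on $(0,1/2]$ we have $D'\leq-\frac12+\frac{5\pi^2}{128}<0$. Consequently
\begin{equation*}
D(w)\geq D(1/2)=\log2-\frac\pi4+\frac{5\pi^2}{512}>0.6931-0.7854+0.0963>0.
\end{equation*}
Together with \eqref{upper} and \eqref{lower}, this proves the first assertion.
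\end{proof}

\subsection{Conclusion of the proof}

Given $A\in[\omega/2,\omega)$, choose $R$ with $A_0(R)=A$. Since $A_0$ is strictly increasing, Proposition~\ref{prop1} and the intermediate value theorem provide, for small $b$, numbers $a(b)\to\tan R$ with $|E_{a(b),b}|=A$. Then
\begin{equation*}
I(E_{a(b),b})\longrightarrow I_0(R)<F(A)
\end{equation*}
by Proposition~\ref{prop2}. So $\Sigma=E_{a(b),b}$ has the required properties when $b$ is small. Finally, take $R_j\to\pi/2$, and for each $j$ take $b_j$ so small that the ratio $I/F$ of the corresponding hypersurface differs from $I_0(R_j)/F(A_0(R_j))$ by less than $1/j$. These ratios tend to $\pi/4$, and Theorem~\ref{thm1} is proved.

\subsection{Discussion of the case $n=3$}

For $n=3$ we have $A_0=4\pi(1-\cos R)$ and $I_0=2\pi^2\sin R\cos R$. Thus
\begin{equation*}
\frac{I_0}{F(A_0)}=\frac\pi4\sqrt{2-\frac{A_0}{4\pi}},
\end{equation*}
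and \eqref{main} fails for every area with $A/(4\pi)>2-16/\pi^2\approx0.379$.

In this dimension the failure has a simple explanation. Let $\Sigma^*$ be the polar surface, parametrized by the unit normal $\nu$ of $\Sigma$. Its area element is $K\,da$, where $K$ is the product of the principal curvatures of $\Sigma$. Its unit normal is $\pm x$, and $H^*da^*=H\,da$. The Gauss--Bonnet theorem gives $|\Sigma|+|\Sigma^*|=4\pi$. Integrating the Laplacian of the position vector $\nu$ of $\Sigma^*$ gives $I(\Sigma)=2|\int_{\Sigma^*}\nu\,da^*|$. So \eqref{main} is equivalent to
\begin{equation*}
\left|\frac{1}{|\Sigma^*|}\int_{\Sigma^*}\nu\,da^*\right|^2\geq1-\frac{|\Sigma^*|}{4\pi}.
\end{equation*}
This would force a convex surface of small area to have its barycentre close to $\SS^3$, which is not the case for a long thin spindle.

\subsection{The de Sitter spacetime}

The static region of de Sitter spacetime is the product of $\R$ with the open hemisphere centred at $o$, equipped with the metric $-\cos^2r\,dt^2+g_{\SS^n}$. For a convex hypersurface $\Sigma$ in a slice $t=\mathrm{const}$, the mass that the shell construction of \cite{Pen73,Gib97} assigns to $\Sigma$ is $I_o(\Sigma)/(2m\omega)$. A Schwarzschild--de Sitter metric with a horizon of area $|\Sigma|=\omega\rho^m$ has mass parameter
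\begin{equation*}
\frac12(\rho^{m-1}-\rho^{m+1})=\frac{F(|\Sigma|)}{2m\omega}.
\end{equation*}
Hence the direct analogue of the Gibbons--Penrose inequality reads $I_o(\Sigma)\geq F(|\Sigma|)$. By Theorem~\ref{thm1} it fails, even for hypersurfaces that are symmetric about the centre of the static region. The corresponding inequality in a static slice of anti-de Sitter spacetime is \eqref{hyp}, which is true.

\section{Proof of Theorem~\ref{thm2}}\label{sec4}

\subsection{The expansion of the deficit}

Write $s=\sin R$ and $c=\cos R$. Let $A_R=\omega s^m$ and
\begin{equation*}
\lambda=F'(A_R)=\frac{m-1}{s}-(m+1)s.
\end{equation*}
We define
\begin{equation*}
\Phi_R(u)=I_o(\Sigma_{R,u})-F(A_R)-\lambda\big(|\Sigma_{R,u}|-A_R\big).
\end{equation*}
By \eqref{defI} and the concavity of $F$,
\begin{equation}\label{concave}
I(\Sigma_{R,u})-F(|\Sigma_{R,u}|)\geq\Phi_R(u).
\end{equation}

\begin{prop}\label{prop3}
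For $\|u\|_{C^2}$ small we have
\begin{equation*}
\Phi_R(u)=Q_R(u)+T_R(u)+O\big(\|u\|_{C^2}^2\|u\|_{H^1}^2\big),
\end{equation*}
locally uniformly in $R\in(0,\pi/2)$. Here
\begin{align*}
Q_R(u)&=\frac12c^2s^{m-3}\int_{\SS^m}\Big((m-1)|\nabla u|^2-m\big(m-1+(m+1)s^2\big)u^2\Big),\\
T_R(u)&=c\,s^{m-4}\int_{\SS^m}\Big(\alpha u^3+\beta u|\nabla u|^2+\nabla^2u(\nabla u,\nabla u)\Big),
\end{align*}
with
\begin{align*}
\alpha&=\frac m2s^2\big(m-1+(m+1)s^2\big)-\frac{m(m-1)}{3}c^2\big(m-2+(m+1)s^2\big),\\
\beta&=\frac12\big((m-1)(m-4)-(m^2-m+2)s^2\big).
\end{align*}
\end{prop}
\begin{proof}
In \eqref{Igraph} and in the area element we use
\begin{equation*}
W^{-2}=S^{-2}+O(|\nabla u|^2),\qquad W=S+\frac{|\nabla u|^2}{2S}+O(|\nabla u|^4).
\end{equation*}
Up to an error of the stated size, this gives
\begin{equation*}
\Phi_R(u)=\int_{\SS^m}\Big(f(S)-f(s)+g(S)|\nabla u|^2+CS^{m-4}\nabla^2u(\nabla u,\nabla u)\Big),
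\end{equation*}
where
\begin{align*}
f(z)&=m(z^{m-1}-z^{m+1})-\lambda z^m,\\
g(z)&=(m-1)z^{m-3}-mz^{m-1}-\frac\lambda2z^{m-2}.
\end{align*}
With the above value of $\lambda$ we compute $f'(s)=0$ and
\begin{align*}
f''(s)&=-ms^{m-3}\big(m-1+(m+1)s^2\big),\\
f'''(s)&=-2m(m-1)s^{m-4}\big(m-2+(m+1)s^2\big),\\
g(s)&=\frac{m-1}{2}c^2s^{m-3},\qquad g'(s)=\beta s^{m-4}.
\end{align*}
Since $S=s+cu-\frac12su^2+O(|u|^3)$, Taylor's formula yields
\begin{align*}
f(S)-f(s)&=\frac12f''(s)c^2u^2+\Big(\frac16f'''(s)c^3-\frac12f''(s)cs\Big)u^3+O(u^4),\\
g(S)&=g(s)+g'(s)cu+O(u^2).
\end{align*}
Collecting the terms of degrees two and three completes the proof.
\end{proof}

The relevant coefficient of $Q_R$ is the one on spherical harmonics of degree two, namely
\begin{equation}\label{coef}
2n(m-1)-m\big(m-1+(m+1)s^2\big)=n(n-1)c^2-2.
\end{equation}

\subsection{Proof of Theorem~\ref{thm2} for $\cos^2R>2/(n(n-1))$}

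Let $\Sigma=\Sigma_{R,u}$ with $\|u\|_{C^2}<\delta$. We first remove the components of $u$ of degrees $0$ and $1$. Below, $C_1$ and $C_2$ depend only on $n$ and $R$.

For small $v\in T_o\SS^n=\R^n$, let $\mathcal R_v$ be the rotation in the plane spanned by $o$ and $v$ which takes $o$ to $\exp_ov$. Then $\mathcal R_v^{-1}\Sigma=\Sigma_{R,u_v}$, where $u_v$ depends continuously on $v$ and
\begin{equation*}
\|u_v\|_{C^2}\leq C_1(\delta+|v|),\qquad |u_v(\theta)+\langle v,\theta\rangle|\leq C_1(\delta+|v|^2).
\end{equation*}
The second estimate holds because $\Sigma$ lies between the geodesic spheres of radii $R\pm\delta$ about $o$. Since $\int_{\SS^m}\langle v,\theta\rangle\theta=(\omega/n)v$, the map
\begin{equation*}
v\longmapsto v+\frac n\omega\int_{\SS^m}u_v\,\theta
\end{equation*}
sends the ball $\{|v|\leq C_2\delta\}$ into itself, for a suitable $C_2$ and all small $\delta$. By Brouwer's theorem there is a $v$ in this ball with $\int_{\SS^m}u_v\,\theta=0$.

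Now move the mean value of $u_v$ into the radius. We obtain $\mathcal R_v^{-1}\Sigma=\Sigma_{\tilde R,\tilde u}$, where $|\tilde R-R|+\|\tilde u\|_{C^2}=O(\delta)$ and $\tilde u$ satisfies both conditions in \eqref{poincare}. By \eqref{poincare} and \eqref{coef},
\begin{equation*}
Q_{\tilde R}(\tilde u)\geq\frac{\cos^2\tilde R\,\sin^{m-3}\tilde R}{4n}\big(n(n-1)\cos^2\tilde R-2\big)\int_{\SS^m}|\nabla\tilde u|^2.
\end{equation*}
For small $\delta$ the constant on the right is bounded below by a positive number $c_0=c_0(n,R)$. Both $T_{\tilde R}(\tilde u)$ and the error term in Proposition~\ref{prop3} are $O(\delta)\int|\nabla\tilde u|^2$. The quantities $I$ and $|\Sigma|$ are invariant under rotations. So after decreasing $\delta$, we deduce from \eqref{concave} that
\begin{equation*}
I(\Sigma)-F(|\Sigma|)\geq\frac{c_0}{2}\int_{\SS^m}|\nabla\tilde u|^2.
\end{equation*}
This proves \eqref{main}. Equality forces $\tilde u=0$, that is, $\Sigma$ is a geodesic sphere. Conversely, every geodesic sphere gives equality.

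\subsection{Proof of Theorem~\ref{thm2} for $\cos^2R\leq2/(n(n-1))$}

Let $Y$ be as in Lemma~\ref{lemY}, and consider
\begin{equation*}
u_\varepsilon=-\varepsilon Y+k(\varepsilon),\qquad\varepsilon>0,
\end{equation*}
where the constant $k(\varepsilon)$ is determined by $|\Sigma_{R,u_\varepsilon}|=A_R$. The first variation of the area at $u=0$ is $mcs^{m-1}\int_{\SS^m}u$, and $Y$ has mean zero. So by the implicit function theorem $k(\varepsilon)$ exists for small $\varepsilon$, and $k(\varepsilon)=O(\varepsilon^2)$.

The graph $\Sigma_{R,u_\varepsilon}$ is strictly convex for small $\varepsilon$, and it is symmetric because $Y$ is even. Also $Y$ is orthogonal to the constants with respect to $Q_R$. Hence \eqref{sym} and Proposition~\ref{prop3} give
\begin{equation}\label{exp}
I(\Sigma_{R,u_\varepsilon})-F(A_R)=\Phi_R(u_\varepsilon)=\varepsilon^2Q_R(Y)-\varepsilon^3T_R(Y)+O(\varepsilon^4).
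\end{equation}
By \eqref{coef},
\begin{equation*}
Q_R(Y)=\frac12c^2s^{m-3}\big(n(n-1)c^2-2\big)\int_{\SS^m}Y^2.
\end{equation*}

\textbf{Case 1}: $c^2<2/(n(n-1))$. Then $Q_R(Y)<0$, and \eqref{exp} is negative for small $\varepsilon$.

\textbf{Case 2}: $c^2=2/(n(n-1))=2/(m(m+1))$. Then $Q_R(Y)=0$, and Lemma~\ref{lemY} gives
\begin{equation*}
T_R(Y)=c\,s^{m-4}(\alpha+n\beta+n^2)\int_{\SS^m}Y^3.
\end{equation*}
For this value of $c$ we have $m(m+1)s^2=(m-1)(m+2)$, and so
\begin{align*}
\alpha&=m^2-1-\frac{2(m-1)(2m^2+2m+1)}{3m(m+1)},\\
n\beta&=-(m+1)(2m-1)+m-1+\frac2m.
\end{align*}
Since $2m^2+2m+1<3m(m+1)$, it follows that
\begin{equation*}
\alpha+n\beta+n^2=2m+\frac2m-\frac{2(m-1)(2m^2+2m+1)}{3m(m+1)}>2+\frac2m.
\end{equation*}
Thus $T_R(Y)>0$, and \eqref{exp} is again negative for small $\varepsilon>0$.

In both cases $u_\varepsilon\to0$ in $C^\infty$ as $\varepsilon\to0$. This completes the proof of Theorem~\ref{thm2}.

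\section*{Appendix}

In this appendix we express the geometry of a hypersurface of the hemisphere in the gnomonic chart. The formulas are standard, and we derive them for the reader's convenience.

\begin{prop}\label{propA}
Let $\hat\Sigma\subset\R^n$ be a closed hypersurface with position vector $y$, outer unit normal $N$, induced metric $\hat g$, second fundamental form $B$ and area element $d\hat a$. Put $h=\langle y,N\rangle$, $y^\top=y-hN$ and $\Lambda=\sqrt{1+|y|^2}$. Let $\Sigma\subset\SS^n$ be parametrized by $x=(1,y)/\Lambda$. Then the second fundamental form of $\Sigma$ is $B/(\Lambda\sqrt{1+h^2})$, and
\begin{align*}
da&=\sqrt{1+h^2}\,\Lambda^{-n}\,d\hat a,\\
H\cos r_o\,da&=\Lambda^{-n}\left(\operatorname{tr}B+\frac{B(y^\top,y^\top)}{1+h^2}\right)d\hat a.
\end{align*}
\end{prop}
\begin{proof}
We have
\begin{equation*}
dx=\frac{(0,dy)}{\Lambda}-x\,\frac{\langle y,dy\rangle}{\Lambda^2}.
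\end{equation*}
So the induced metric on $\Sigma$ is
\begin{equation*}
\gamma=\Lambda^{-2}\big(\hat g-\Lambda^{-2}\,y^\top\otimes y^\top\big).
\end{equation*}
Using $\Lambda^2-|y^\top|^2=1+h^2$, we obtain
\begin{equation*}
\frac{\det\gamma}{\det\hat g}=(1+h^2)\Lambda^{-2n},\qquad
\gamma^{-1}=\Lambda^2\left(\hat g^{-1}+\frac{y^\top\otimes y^\top}{1+h^2}\right).
\end{equation*}
The first identity gives the area element.

The unit vector $\nu=(-h,N)/\sqrt{1+h^2}$ is orthogonal to $x$ and to $(0,dy)$, so it is the outer normal of $\Sigma$ in $\SS^n$. Since $\langle d\nu,x\rangle=-\langle\nu,dx\rangle=0$, the second fundamental form of $\Sigma$ is
\begin{equation*}
\langle d\nu,dx\rangle=\frac{\langle dN,dy\rangle}{\Lambda\sqrt{1+h^2}}=\frac{B}{\Lambda\sqrt{1+h^2}}.
\end{equation*}
Taking the trace with respect to $\gamma$ and using $\cos r_o=1/\Lambda$, we get the last formula.
\end{proof}

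\end{document}
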